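\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Type III stationary Navier-Stokes flows]{Type III stationary Navier-Stokes flows: stability without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Self-similar, axisymmetric solutions of the stationary Navier-Stokes equations which grow like the inverse distance to their axis are called Type III. Serrin's swirling vortex is an example. We prove that every small solution of this kind, on the whole space or the half-space, is asymptotically stable under arbitrary $L^2$ perturbations. The perturbation need not be small or symmetric, the axis may carry circulation together with a source or a sink, and the perturbed flow is constructed. An earlier theorem of Bradshaw and Palmer treats axisymmetric perturbations on $\R^3$ and assumes an energy inequality. We show that this inequality fails for general perturbations once there is circulation, and we obtain a substitute from a normal form and a Morawetz estimate for the vorticity. We also extend their stability theorem for non-stationary flows to all domains.
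\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be $\R^3$ or $\R^3_+$. Write $x_h=(x_1,x_2)$, $\rho=|x_h|$ and $I=\{\rho=0\}$. We study smooth solutions of
\begin{equation}\tag{SNS}\label{sns}
-\Delta V+\nabla\cdot(V\otimes V)+\nabla q=0,\qquad \nabla\cdot V=0\qquad\text{in }\Omega\setminus I
\end{equation}
which are axisymmetric and \emph{self-similar}, that is, $(-1)$-homogeneous. The Landau solutions are regular on $I\setminus\{0\}$. Type II solutions grow logarithmically there, and Type III solutions grow at least like $\rho^{-1}$; see \cite{Survey}. The following examples are of Type III.

\begin{itemize}
\item \textbf{Line sources and line vortices.} The field $(c\,e_\rho+\alpha\,e_\phi)/\rho$ has flux $2\pi c$ and circulation $2\pi\alpha$.
\item \textbf{The solutions of Li, Li and Yan.} The swirl-free solutions on $\R^3\setminus I$ form a four-parameter family \cite{LLY2}, which is of Type III outside a two-parameter subfamily. Swirling solutions branch off from swirl-free ones \cite{LLY1,Survey}.
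\item \textbf{Serrin's swirling vortex.} This tornado model \cite{Serrin} is a no-slip solution on $\R^3_+$ with a line vortex on its axis.
\end{itemize}

\bigskip
\noindent\textbf{The perturbed Navier-Stokes equations.}
If $V+u$ is a Navier-Stokes flow with the same boundary values as $V$, then
\begin{equation}\tag{PNS}\label{pns}
\partial_tu-\Delta u+\nabla\cdot(u\otimes u+V\otimes u+u\otimes V)+\nabla\pi=0,\quad\nabla\cdot u=0,\quad u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0.
\end{equation}
Since $V$ satisfies \eqref{sns} only away from the axis, that is also where we impose \eqref{pns}. Below, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$.

\begin{definition}\label{def:weak}
Let $\Omega\subseteq\R^3$ be open and let $S=\emptyset$ or $S=I$. A \textbf{weak solution} of \eqref{pns} in $\Omega\setminus S$ is a field $u\in C_w([0,\infty);L^2_\sigma(\Omega))\cap L^2_{\rm loc}([0,\infty);H^1_{0,\sigma}(\Omega))$ such that
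\begin{equation}\label{weak}
(u(t)-u_0,\varphi)=\int_0^t\!\!\int(u\otimes u+V\otimes u+u\otimes V-\nabla u):\nabla\varphi\,dx\,d\tau
\end{equation}
for all $t\ge0$ and $\varphi\in C^\infty_{c,\sigma}(\Omega\setminus S)$.
\end{definition}

The weak solutions of \cite{BP} are weak solutions in this sense.

\bigskip
\noindent\textbf{Asymptotic stability results.}
Stability under arbitrary $L^2$ perturbations was proved for small Landau solutions by Karch and Pilarczyk \cite{KP}, and for small Type II solutions by Li and Yan \cite{LY}. Karch, Pilarczyk and Schonbek \cite{KPS} treated time-dependent flows which are small in $L^{3,\infty}(\R^3)$ or similar spaces; decay rates are in \cite{HS}. These works rest on Hardy-type inequalities which fail for the weight $\rho^{-1}$.

To our knowledge the only result for Type III solutions is due to Bradshaw and Palmer \cite[Theorem 1.5]{BP}. For a subclass on $\R^3$, which they call Type II.5, they prove the decay of \emph{axisymmetric} perturbations which are \emph{assumed} to satisfy two energy inequalities. They expect such perturbations to exist when the axis is a small source, and they suggest that a sink may be destabilizing. Existence and the half-space case are left open \cite[Remarks 5.7 and 5.8]{BP}. Our main theorem needs none of these restrictions. In it, $V_\theta$ and $V_\phi$ are the polar and azimuthal components of $V$.

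\begin{theorem}[Asymptotic stability of Type III solutions]\label{thm:main}
There are absolute constants $M_0,C>0$ with the following property. Let $\Omega=\R^3$ or $\R^3_+$, and let $V$ be a self-similar, axisymmetric solution of \eqref{sns} with
\begin{equation}\label{small}
M:=\sup_{\Omega\setminus I}\rho\max\{|V_\theta|,|V_\phi|\}\le M_0.
\end{equation}
Then for every $u_0\in L^2_\sigma(\Omega)$ there is a weak solution $u$ of \eqref{pns} in $\Omega\setminus I$ such that
\begin{equation}\label{stab}
\|u(t)\|^2+2\int_0^t\|\nabla u\|^2\,d\tau\le(1+CM)\|u_0\|^2\quad\text{for all }t\ge0,\qquad\text{and}\qquad\lim_{t\to\infty}\|u(t)\|=0.
\end{equation}
\end{theorem}

This covers all small Type II.5 solutions, and each of the examples above whenever \eqref{small} holds. In particular a small sink is not destabilizing. The factor in \eqref{stab} cannot be removed.

\begin{proposition}[Failure of the energy inequality]\label{prop:fail}
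Let $V$ be as in Theorem \ref{thm:main}, and suppose that $\rho V_\phi$ has a nonzero limit on the positive $x_3$-axis. Then there are arbitrarily small $u_0\in C^\infty_{c,\sigma}(\Omega\setminus I)$ for which no weak solution satisfies $\|u(t)\|\le\|u_0\|$ for all $t>0$.
\end{proposition}

Our second theorem applies to all weak solutions with finite energy and dissipation. It requires no smallness and allows $V$ to depend on time.

\begin{theorem}[Decay of finite-energy perturbations]\label{thm:decay}
Assume one of the following, for some $C_V<\infty$.
\begin{enumerate}
\item[(a)] $\Omega\subseteq\R^3$ is any open set, $S=\emptyset$, $V\in L^2_{\rm loc}(\Omega\times[0,\infty))$, and for a.e.\ $t$
\[
\Big|\int(V\otimes\psi+\psi\otimes V):\nabla\varphi\,dx\Big|\le C_V\|\nabla\psi\|\|\nabla\varphi\|\qquad\text{for all }\varphi,\psi\in C^\infty_{c,\sigma}(\Omega).
\]
\item[(b)] $\Omega=\R^3$ or $\R^3_+$, $S=I$, and $|V(x,t)|\le C_V/\rho$.
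\end{enumerate}
Let $u$ be a weak solution in $\Omega\setminus S$ with $E:=\sup_t\|u\|^2+\int_0^\infty\|\nabla u\|^2dt<\infty$. Then $T^{-1}\int_T^{2T}\|u\|^2dt\to0$ as $T\to\infty$. If moreover $\|u(t)\|\le C_0\|u(t_0)\|$ for some $C_0$, a.e.\ $t_0$ and all $t>t_0$, then $\|u(t)\|\to0$.
\end{theorem}

Condition (a) holds for $V\in L^\infty(0,\infty;L^{3,\infty}(\Omega))$ by the Lorentz-Sobolev inequality, and for small $V$ the hypotheses on $u$ follow from the energy inequality. Thus (a) contains \cite[Theorems 1.3 and 1.6]{BP} and removes the admissibility condition on the domain from the latter. For $V=0$, decay in general domains goes back to Masuda \cite{Masuda}. Case (b) contains \cite[Theorem 1.5]{BP}, without axisymmetry and without the generalized energy inequality.

We do not remove the smallness of $V$ from Theorem \ref{thm:main}. We also make no claim of uniqueness: \eqref{stab} is proved for the solution we construct, and the force which the axis exerts on the perturbed flow is not prescribed.

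\bigskip
\noindent\textbf{Discussion of the approach.}
Let $v(r,z)\in\mathbb C$ be the mean of $u_1+iu_2$ over the circle $\{\rho=r,\ x_3=z\}$. The dangerous term in the energy balance is essentially $\re\iint(c+i\alpha)\bar v\,\partial_rv\,dr\,dz$, and the dissipation does not control it. The same difficulty occurs in the plane. There Guillod \cite{Guillod} treated $\alpha=0$, using an inequality of Russo, and showed that this inequality fails for rotating flows. The results of Maekawa \cite{Maekawa} and Higaki \cite{Higaki} for $\alpha\ne0$ concern small perturbations outside a disk.

We use the equation to bound the \emph{time integral} of this term. Where the local Reynolds number $r|v|$ is small, the term is a time derivative up to manageable errors. This is a normal form in the spirit of \cite{Shatah}. Where $r|v|$ is large, vorticity is swept past the axis along nearly straight lines. We capture this with a monotone quantity of Morawetz type \cite{Morawetz}, built from a truncated maximal function of the vorticity. Its error terms are estimated as in the proof of the div-curl lemma \cite{CLMS}; compare the $L^1$ vorticity bound in \cite{Constantin}. That fast flows avoid the logarithmic loss in the planar Hardy inequality is known for \emph{steady plane} solutions, by different methods \cite{GKR,KR}.

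\bigskip
\noindent\textbf{Organization.}
Section \ref{sec:prelim} collects notation and inequalities, and Section \ref{sec:structure} isolates the singular part of $V$. Theorem \ref{thm:decay} is proved in Section \ref{sec:decay}. Section \ref{sec:energy} contains the main estimate, and Section \ref{sec:final} completes the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:fail}.

\section{Preliminaries}\label{sec:prelim}

The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures of the divergence-free test fields $C^\infty_{c,\sigma}$ in $L^2$ and $H^1$. Their elements are extended by zero. Constants implicit in $\lesssim$ and $O(\cdot)$ are absolute. We identify horizontal vectors with complex numbers, so that $u_h=u_1+iu_2$ and $e_\rho=e^{i\phi}$. We write $\langle f\rangle$ for the mean of $f$ in $\phi$, and $\cM$ for the Hardy-Littlewood maximal operator. For $n\ge1$ let
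\[
\Omega_n=\Omega\cap\{\rho<n,\ |x_3|<n\}.
\]
Fix a smooth nondecreasing $\kappa$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=1$ on $[2,\infty)$, and let $\xi=1-\kappa$. Fix an even $\zeta\in C_c^\infty(-1,1)$ with integral one.

For $f\in H^1(\R^3)$,
\begin{equation}\label{hardy}
\||x|^{-1}f\|+\|\rho^{-1/4}|x|^{-3/4}f\|+\|\rho^{-1}(f-\langle f\rangle)\|\lesssim\|\nabla f\|.
\end{equation}
The second bound is a case of \cite[Theorem 1.3]{LY}, and the third is Poincar\'e's inequality on circles. On a convex domain, $\|f/d\|\le2\|\nabla f\|$ for $f\in H^1_0$, where $d$ is the distance to the boundary. If $B$ is a ball of radius $r$, then for a.e.\ $x\in2B$
\begin{equation}\label{poincare}
|f(x)-\avg_Bf|\lesssim r\cM|\nabla f|(x),\qquad\big(\avg_B|f-\avg_Bf|^{15/4}\big)^{4/15}\lesssim r\big(\avg_B|\nabla f|^{5/3}\big)^{3/5}.
\end{equation}
The operator $f\mapsto(\cM|f|^{5/3})^{3/5}$ is bounded on $L^2$.

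The next lemma removes a tube around the axis. As in Bogovskii's formula, it averages over a base point.

\begin{lemma}\label{lem:cut}
Let $\Omega'$ be $\R^3$, $\R^3_+$, or $\Omega_n$ with $n>2R$. There is a linear map $\Pi_R$ of $C^\infty_{c,\sigma}(\Omega')$ into itself such that $\Pi_Ru=0$ for $\rho\le R$ and
\[
\|\Pi_Ru-u\|+R\|\nabla\Pi_Ru\|\lesssim(R\|u\|\|\nabla u\|)^{1/2}+R\|\nabla u\|.
\]
\end{lemma}

\begin{proof}
By scaling take $R=1$. For $y\in\R^2$ with $|y|<1/2$, let $X_y(x)=(y+\kappa(\rho)(x_h-y),x_3)$. Define $\Pi_1u$ as the mean over $y$ of $\operatorname{adj}(\nabla X_y)\,u\circ X_y$. This field is divergence free by Piola's identity. It vanishes for $\rho\le1$, where $\nabla X_y$ has rank one, and it equals $u$ for $\rho\ge2$.

For $f\ge0$ we have $\int_{1<\rho<2}\int_{|y|<1/2}f\circ X_y\,dy\,dx\lesssim\int_{\rho<2}f$. Indeed, where $\kappa\le1/2$ we change variables in $y$. Where $\kappa>1/2$, the map $X_y$ is increasing along horizontal rays from $y$, hence injective, and its Jacobian is at least $1/4$. The left side of the asserted inequality is therefore $\lesssim\|u\|_{L^2(\rho<2)}+\|\nabla u\|$. Finally, $\|u\|^2_{L^2(|x_1|<2)}\lesssim\|u\|\|\partial_1u\|$.
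\end{proof}

\section{Structure of small singular steady-state solutions}\label{sec:structure}

Let $\chi(x)=\xi(\rho/|x_3|)$. The following decomposition is the only property of $V$ used in the proof of Theorem \ref{thm:main}. Expansions near the axis are known in much greater detail \cite{LLY1}, but we need constants proportional to $M$.

\begin{lemma}\label{lem:structure}
Let $V$ be a self-similar, axisymmetric solution of \eqref{sns} satisfying \eqref{small} with $M\le1/16$. There are $\gamma_\pm=c_\pm+i\alpha_\pm$ with $|\gamma_\pm|\le2M$ such that
\[
V=\chi W+b,\qquad W=\gamma_\pm\frac{e^{i\phi}}\rho\ \text{ for }\pm x_3>0,\qquad|b|\lesssim M\rho^{-1/4}|x|^{-3/4}.
\]
In particular $|V|\lesssim M/\rho$.
\end{lemma}

\begin{proof}
By reflection it suffices to consider $y=x_3/|x|\in(0,1)$. Write $\rho V_\theta=A(y)$ and $\rho V_\phi=\Gamma(y)$. The radial component of $V$ is $A'(y)/|x|$, and \eqref{sns} reduces \cite[Section 2.1]{Survey} to
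\[
(1-y^2)\Gamma''+A\Gamma'=0,\qquad Q'''=-\frac{2\Gamma\Gamma'}{1-y^2},\qquad Q:=(1-y^2)A'+2yA+\tfrac12A^2.
\]
We have $|\Gamma'|\le4M$ somewhere in $(0,1/2)$, so $|\Gamma'|\lesssim M(1-y)^{-1/16}$ by Gr\"onwall's inequality. Hence $Q$ differs from a quadratic polynomial by a function of $C^1$ norm $O(M)$. Since $Q=((1-y^2)A)'+4yA+A^2/2$, its integral over any subinterval is $O(M)$. The polynomial thus has coefficients $O(M)$, and $|Q|+|Q'|\lesssim M$.

It follows that $|A'|\lesssim M$ on $(0,1/2]$. Applying Gr\"onwall's inequality to $Q'=(1-y^2)A''+AA'+2A$ gives $|A'|\lesssim M(1-y)^{-1/8}$. Take $c_+=A(1)$ and $\alpha_+=\Gamma(1)$. As $1-y\sim\rho^2/|x|^2$ and $|e_\theta-e_\rho|\lesssim\rho/|x|$, we obtain $|V-W|\lesssim M\rho^{-1/4}|x|^{-3/4}$. Also $(1-\chi)|W|\lesssim M/|x|$.
\end{proof}

\section{Decay of finite-energy perturbations}\label{sec:decay}

The idea is to test the equation on $(0,t)$ against the single field $u(t)$.

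\begin{lemma}\label{lem:decay}
Let $u$ be as in Theorem \ref{thm:decay}. Suppose that $t\ge1$, $u(t)\in H^1_{0,\sigma}$ and $\sqrt t\,\|\nabla u(t)\|\le\delta\le1$. Then for every $v_0\in C_c^\infty(\R^3)$
\begin{equation}\label{decayineq}
\|u(t)\|^2\le C\big(\sqrt\delta+\|u_0-v_0\|+t^{-1/2}\|v_0\|_{L^{6/5}}\big),
\end{equation}
where $C$ depends only on $E$ and $C_V$. In case (b) the same holds on $\Omega_n$ for $n>2\sqrt t$, and \eqref{weak} is needed only for $\varphi$ vanishing on $\{\rho\le1\}$.
\end{lemma}

\begin{proof}
We have $\int_0^t\|\nabla u\|\le C\sqrt t$ and $\int_0^t\|u\|_{L^4}^2\lesssim\int_0^t\|u\|^{1/2}\|\nabla u\|^{3/2}\le Ct^{1/4}$. In case (a), \eqref{weak} therefore gives
\begin{equation}\label{test}
|(u(t)-u_0,\varphi)|\le C\sqrt t\,\|\nabla\varphi\|.
\end{equation}
By density we may take $\varphi=u(t)$. In case (b), \eqref{test} holds if $\varphi$ vanishes for $\rho\le\sqrt t$, because then $|V|\le C_V/\sqrt t$ on its support. By density we may take $\varphi=\Pi_{\sqrt t}\,u(t)$, for which $\|\varphi-u(t)\|+\sqrt t\|\nabla\varphi\|\le C\sqrt\delta$. In both cases $\|u(t)\|^2\le(u_0,u(t))+C\sqrt\delta$. Now write $u_0=(u_0-v_0)+v_0$ and use $\|u(t)\|_{L^6}\lesssim t^{-1/2}$.
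\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
The set of $t\in[T,2T]$ with $t\|\nabla u(t)\|^2>\delta^2$ has measure at most $2T\delta^{-2}\int_T^\infty\|\nabla u\|^2=o(T)$. By \eqref{decayineq},
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}\|u\|^2\,dt\le C(\sqrt\delta+\|u_0-v_0\|),
\]
and the right side is arbitrarily small. Under the additional hypothesis, $\sup_{t>2T}\|u(t)\|^2$ is at most $C_0^2$ times this average.
\end{proof}

\section{Energy estimates near a Type III singularity}\label{sec:energy}

In this section $V$ is as in Theorem \ref{thm:main} and $M_0$ is sufficiently small. We fix $n$ and put $\epsilon=1/n$. Implicit constants do not depend on $n$. We drop the subscripts $\pm$ and write $\omega=\curl u$.

\subsection{A regularized problem}

Let $\mu_0=1+O(M)$ be the root of $\mu_0^2+c\mu_0+i\alpha=1$ near $1$, and let $\mu(\rho)=1+(\mu_0-1)\kappa(2\rho/\epsilon)$. Since $\re\mu\ge9/10$, there are unique real functions $c_\epsilon(\rho)$, $\alpha_\epsilon(\rho)$ with
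\[
\rho\mu'+\mu^2-1+c_\epsilon\mu+i\alpha_\epsilon=0.
\]
Put $\gamma_\epsilon=c_\epsilon+i\alpha_\epsilon$ and $W_\epsilon=\gamma_\epsilon e^{i\phi}/\rho$. Then $|\gamma_\epsilon|\lesssim M$, $W_\epsilon=0$ for $\rho\le\epsilon/2$, and $W_\epsilon=W$ for $\rho\ge\epsilon$. Let $h$ solve $\rho h'=\mu h$ with $h=\rho^{\mu_0}$ for $\rho\ge\epsilon$. The function $he^{i\phi}$ is linear near the axis, and our choice of $W_\epsilon$ ensures that
\begin{equation}\label{harm}
L(he^{i\phi})=0,\qquad L:=\Delta_h+W_\epsilon\cdot\nabla=\Delta_h+\frac{c_\epsilon}\rho\partial_\rho+\frac{\alpha_\epsilon}{\rho^2}\partial_\phi.
\end{equation}

Off the axis $W$ is free of curl and divergence. Hence, for divergence-free $u$,
\[
\nabla\cdot(\chi W\otimes u+u\otimes\chi W)=\omega\times\chi W+\Xi u+\nabla(\chi W\cdot u),\qquad\Xi u:=(\nabla\chi\times W)\times u+(\nabla\chi\cdot W)u.
\]
Here $|\Xi|\lesssim M|x|^{-2}$, and $\Xi=0$ for $\rho<|x_3|$. On $\Omega_n$, with no-slip conditions and $\nabla\cdot u=0$, we consider
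\begin{equation}\label{reg}
\partial_tu-\Delta u+u\cdot\nabla u+\omega\times\chi W_\epsilon+\tfrac12\chi(\nabla\cdot W_\epsilon)u_3e_3+\Xi u+\nabla\cdot(b\otimes u+u\otimes b)+\nabla p=0.
\end{equation}
In $\{\rho\ge\epsilon\}$ this is \eqref{pns}. The coefficients involving $W_\epsilon$ are smooth and bounded. By \eqref{hardy}, the terms involving $\Xi$ and $b$ map $H^1_0$ to $H^{-1}$ with norm $O(M)$. So for data in $L^2_\sigma(\Omega_n)$ the Galerkin method gives a global, weakly continuous Leray-Hopf solution. For $t_0=0$ and a.e.\ $t_0>0$, which we call \emph{good times}, and for all $t_1>t_0$, it satisfies
\begin{equation}\label{energy}
\|u(t_1)\|^2+(2-CM)\int_{t_0}^{t_1}\|\nabla u\|^2dt\le\|u(t_0)\|^2-2\int_{t_0}^{t_1}\cJ\,dt,
\end{equation}
where
\[
\cJ=\int\Big((\omega\times\chi W_\epsilon)\cdot u+\tfrac12\chi(\nabla\cdot W_\epsilon)u_3^2\Big)dx.
\]
In passing to the limit in the Galerkin scheme, $\int\cJ\,dt$ converges by the Aubin-Lions lemma. The other linear terms form a nonnegative quadratic form, which is weakly lower semicontinuous.

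\begin{proposition}\label{prop:key}
For every good time $t_0$ and every $t_1>t_0$,
\[
\|u(t_1)\|^2+2\int_{t_0}^{t_1}\|\nabla u\|^2dt\le(1+CM)\|u(t_0)\|^2.
\]
\end{proposition}

The proof occupies the rest of this section. Time integrals are over $(t_0,t_1)$, and
\[
\cE:=\sup_{[t_0,t_1]}\|u\|^2+\int\|\nabla u\|^2dt.
\]
Our goal is the bound $|\int\cJ\,dt|\lesssim M\cE$.

\subsection{Averages around the axis}

We describe a position $z$ on the axis and a scale $r>0$ using
\[
d\nu=dz\,\frac{dr}r,\qquad\lambda(z)=\min\{|z|,n-|z|\},\qquad\cR=\{(r,z):\epsilon\le r\le\lambda(z)/10\}.
\]
The letters $G=G(x,t)$ and $g=g(r,z,t)$ denote nonnegative functions, which may change from line to line, such that for a.e.\ $t$
\[
\|G\|_{L^2(\R^3)}+\|g\|_{L^2(\nu)}\lesssim\|\nabla u(t)\|.
\]
For instance, $r\langle G\rangle\le g$ and $g(\rho,x_3)/\rho\le G$. Let $d$ be the distance to $\partial\Omega_n$. The Hardy inequalities give
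\begin{equation}\label{Gex}
|b||u|+\frac{|u|}{|x|}+\frac{|u|}d+\frac{|u|}{\max\{\rho,\lambda(x_3)\}}\le G\qquad\text{in }\Omega_n.
\end{equation}
In integrals over $y$ we write $\rho=|y_h|$, $d=d(y)$ and $\ell=r+|y-ze_3|$.

\begin{lemma}\label{lem:kernel}
Let $k_1=r^{1/2}\ell^{-3/2}(r+\rho)^{-1}$ and $k_2=\ell^{-2}\mathbf 1_{\{d<6r\}}$. The map $f\mapsto\int k_1f\,dy$ is bounded from $L^2(\R^3)$ to $L^2(\nu)$. The map $f\mapsto\int k_2f\,dy$ is bounded from $L^2(\Omega_n)$ to $L^2(\cR,\nu)$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $\tilde f(\rho)=\rho\int_0^{2\pi}\|f(\rho e^{i\phi},\cdot)\|_{L^2(\R)}d\phi$, so that $\|\tilde f\|_{L^2(d\rho/\rho)}\lesssim\|f\|$. Young's inequality in $z$ gives
\[
\Big\|\int k_1f\,dy\Big\|_{L^2(dz)}\lesssim\int_0^\infty\frac{r^{1/2}\rho}{(r+\rho)^{3/2}}\tilde f(\rho)\frac{d\rho}\rho.
\]
Young's inequality on the multiplicative group now proves the first claim.

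On the support of $k_2$ we have $\ell\gtrsim\lambda\gtrsim d$. Integrating near each face of $\Omega_n$ gives $\int_{d<6r}d^{-1/2}\ell^{-5/2}dy\lesssim(r/\lambda)^{1/2}$. By Cauchy-Schwarz,
\[
\Big(\int k_2f\,dy\Big)^2\lesssim\Big(\frac r\lambda\Big)^{1/2}\int d^{1/2}(d+|y_3-z|)^{-3/2}f^2\,dy.
\]
Integrate in $dr/r$ over $r<\lambda$, and then in $z$.
\end{proof}

The first claim shows that, for any fixed $C$,
\begin{equation}\label{ball}
r\big(\avg_{B(ze_3,Cr)}|\nabla u|^{5/3}\big)^{3/5}\lesssim r\avg_{B(ze_3,Cr)}G\le g.
\end{equation}
Let $U(r,z)$ be the mean of $u$ over $B(ze_3,r)$. We need three facts:
\begin{gather}
|u(y)-U(\rho,y_3)|\le\rho G(y),\label{U1}\\
|u(y)-U(r,z)|\le(\ell/r)^{1/2}g(r,z)+(\ell\rho)^{1/2}G(y)\quad\text{if }\rho\ge r,\label{U2}\\
(r/\lambda)^{3/8}|U|\le g\quad\text{on }\cR.\label{U3}
\end{gather}
The first is \eqref{poincare}. For the other two, let $g_1(r,z)=\sum_{j\ge0}2^{-j/3}\,2^jr\avg_{B(ze_3,2^jr)}|\nabla u|$, which is a function of type $g$. By telescoping, $U(r,z)$ is within $C(R/r)^{1/3}g_1(r,z)$ of the mean of $u$ over any ball of radius $R$ containing $B(ze_3,r)$. Apply this to both $U(r,z)$ and $U(\rho,y_3)$ with the ball $B(ze_3,2\ell)$, and use \eqref{U1}; this gives \eqref{U2}. For \eqref{U3} use the ball $B(ze_3,\lambda)$. By \eqref{Gex}, $|U(\lambda,z)|\lesssim\lambda\avg_{B(ze_3,\lambda)}G$. By \eqref{ball} for $\lambda\le r\le2\lambda$, this has $L^2(dz)$ norm $\lesssim\|\nabla u\|$.

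Next let $v=\langle u_h\rangle$, $w=\langle u_3e^{i\phi}\rangle$ and $D_0=r\langle i\omega_3e^{i\phi}\rangle$, as functions of $(r,z)=(\rho,x_3)$. Then $|w|+|D_0|+|r\nabla v|\le g$. Also $|v|\le g$ where $r\gtrsim\lambda$, by \eqref{Gex}. Averaging the identity $(\partial_\rho-i\rho^{-1}\partial_\phi)u_h=e^{i\phi}(i\omega_3-\partial_3u_3)$ gives
\begin{equation}\label{D0}
D_0=r\partial_rv+r\partial_zw.
\end{equation}

\begin{lemma}\label{lem:J}
For any $u\in H^1_{0,\sigma}(\Omega_n)$ we have $\cJ=2\pi\re\int\chi\gamma_\epsilon\bar vD_0\,d\nu+O(M\|\nabla u\|^2)$.
\end{lemma}

\begin{proof}
We have
\[
(\omega\times W_\epsilon)\cdot u=\re\big(i\omega_3W_\epsilon\bar u_h\big)+u_3W_\epsilon\cdot\nabla u_3-u_3W_\epsilon\cdot\partial_3u_h.
\]
Multiply by $\chi$ and integrate. In the first term, \eqref{hardy} lets us replace $u_h$ by $v$, which gives the main term. The second term combines with the rest of $\cJ$ to give $-\frac12\int(\nabla\chi\cdot W_\epsilon)u_3^2=O(M\|\nabla u\|^2)$. In the third we replace $u_3$ by $\langle u_3\rangle$. Since $\langle W_\epsilon\rangle=0$, we may then replace $u_h$ by $u_h-v$. Integrating by parts in $x_3$ and using \eqref{hardy} bounds the result by $CM\|\nabla u\|^2$.
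\end{proof}

We need a version of $v$ with a controlled time derivative. The horizontal part of the Biot-Savart law is $u_h(x)=\int\omega(y)\cdot K(y-x)\,dy$, where $K$ is $\mathbb C^3$-valued, $(-2)$-homogeneous and smooth away from $0$. Let $\chi_r$ be the product of $\kappa(d_j/r)$ over the three faces of $\Omega_n$, where $d_j$ is the distance to the $j$th face. For $(r,z)\in\cR$ define
\[
Y(r,z,t)=\int\omega\cdot\Psi\,dy,\qquad\Psi=\chi_r\Psi^0,\qquad\Psi^0=\kappa(\rho/r)K(y-ze_3),\qquad a=r|Y|.
\]
We also fix the weights
\[
\eta=\kappa(r/8\epsilon)\,\xi(100r/\lambda),\qquad\tilde\eta=\xi(100r/\lambda)\,r\partial_r\big[\kappa(r/8\epsilon)\big]\ge0,
\]
both supported in $\{8\epsilon\le r\le\lambda/50\}$.

For any $\Psi\in C_c^\infty(\Omega_n)$ supported in $\{\rho\ge\epsilon\}$, testing \eqref{reg} against $\curl\Psi$ gives
\begin{equation}\label{vort}
\frac d{dt}\int\omega\cdot\Psi=\int\omega\cdot(u\cdot\nabla\Psi)+\int(\omega\cdot\nabla u)\cdot\Psi+O\Big(\int G\big(|\nabla^2\Psi|+\rho^{-1}|\nabla\Psi|\big)\Big),
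\end{equation}
with $G$ independent of $\Psi$. The function $Y$, and the functions $P$ and $m$ below, are pairings of $u$ with test fields depending smoothly on parameters. They are therefore locally Lipschitz in the parameters and time, which justifies our uses of the chain rule.

\begin{lemma}\label{lem:Y}
We have $\|a\|_{L^2(\cR,\nu)}\lesssim\|u\|$, and on $\cR$
\begin{gather}
|Y-U_h|+|Y-v|+|r\nabla_{r,z}Y|\le g,\label{Y1}\\
|(\partial_t+U_3\partial_z)Y|\le r^{-2}g\,(1+a+rg).\label{Y2}
\end{gather}
On the support of $\eta$, also $|Y(r',z')-Y(r,z)|\le g(r,z)$ whenever $r/2\le r'\le3r$ and $|z'-z|\le2r$.
\end{lemma}

\begin{proof}
Let $k=k_1+k_2$. The kernel $\Psi^0$ is supported in $\{\rho\ge r\}$, where $|\nabla^j\Psi^0|\lesssim\ell^{-2}\rho^{-j}$. For $j=1,2$ we have $|\nabla^j\chi_r|\lesssim r^{-j}\mathbf 1_{\{r\le d\le2r\}}$. Hence
\[
r|\nabla\Psi|+r^2|\nabla^2\Psi|+r|\nabla_{r,z}\Psi|\lesssim k.
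\]
The last term obeys the same bound when evaluated at a nearby point $(r',z')$. By the mean value property, the kernel of $U_h$ equals $K(y-ze_3)$ outside $B(ze_3,r)$ and is $O(r^{-2})$ inside. So it differs from $\Psi$ by $O(k)$. Together with Lemma \ref{lem:kernel}, \eqref{U1} and $Y=\int u\cdot\curl\Psi$, this proves everything except \eqref{Y2}.

The error term in \eqref{vort} is at most $r^{-2}g$. As $\partial_z\Psi^0=-\partial_{y_3}\Psi^0$, the remaining part of $(\partial_t+U_3\partial_z)Y$ is
\[
\int\chi_r\,\omega\cdot\big((u-U_3e_3)\cdot\nabla\Psi^0\big)+\int(\omega\cdot\Psi^0)(u\cdot\nabla\chi_r)+\int(\omega\cdot\nabla u)\cdot\Psi.
\]
Use \eqref{U2} in the first integral and $|u|\le Gd$ in the second. The sum is bounded by a multiple of
\[
r^{-1}(|U_h|+g)\int k_1|\omega|\,dy+\int G^2\big(\ell^{-3/2}\rho^{-1/2}\mathbf 1_{\{\rho\ge r\}}+\ell^{-2}\mathbf 1_{\{r\le d\le2r\}}\big)dy.
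\]
The first term is at most $r^{-1}g(|Y|+g)$. The kernel in the second has bounded integral in $dr\,dz$, uniformly in $y$. So the second term is at most $r^{-1}g^2$.
\end{proof}

The halves $z>0$ and $z<0$ contribute separately to the integral in Lemma \ref{lem:J} and are handled identically. From now on we restrict to $z>0$. Let $\beta(a)=1-(1+a^2)^{-1/3}$ and
\[
\cK=\iint\eta\,|Y|^2a\beta'(a)\,d\nu\,dt\sim\iint\eta\,r^{-2}\min\{a^4,a^{4/3}\}\,d\nu\,dt,\qquad\cT=\iint\tilde\eta\,|Y|^2\,d\nu\,dt.
\]
Both are finite, being $\lesssim\epsilon^{-2}(t_1-t_0)\cE$. We will show that they are $\lesssim\cE$.

\subsection{A normal form for small local Reynolds numbers}

For $(r,z)\in\cR$ let
\[
\vartheta(y)=c_0\,r^{-1-\mu_0}h(\rho)e^{i\phi}\,\xi(\rho/r)\,\zeta\Big(\frac{y_3-z}r\Big),\qquad P=\int i\omega_3\vartheta\,dy,\qquad D=r\int i\omega_3L\vartheta\,dy.
\]
By \eqref{harm}, and because $r\ge\epsilon$,
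\[
L\vartheta=\frac{e^{i\phi}}{2\pi r^3}\Lambda\Big(\frac\rho r\Big)\zeta\Big(\frac{y_3-z}r\Big),\qquad\Lambda(\tau)=2\pi c_0\tau^{\mu_0}\Big(\xi''+\frac{2\mu_0+1+c}\tau\xi'\Big).
\]
The function $\Lambda$ is supported in $[1,2]$ and has integral $2\pi c_0(-2+O(M))$. We choose $c_0$ so that $\int\Lambda=1$. Then $D=SD_0$, where
\[
Sf(r,z)=\iint f(r\tau,z+r\tau')\Lambda(\tau)\zeta(\tau')\,d\tau\,d\tau'.
\]
In particular $|D|\le g$. Moreover, for $\tilde D=D_0$ and for $\tilde D=D$,
\begin{equation}\label{swap}
\tilde D=r\partial_rY+r\partial_rf_1+r\partial_zf_2\qquad\text{with }|f_1|+|f_2|\le g.
\end{equation}
For $D_0$ this follows from \eqref{D0} and \eqref{Y1}. For $D$, take $f_1=Sv-Y$ and
\[
f_2=\iint(\tau w-\tau'v)(r\tau,z+r\tau')\Lambda(\tau)\zeta(\tau')\,d\tau\,d\tau'.
\]
The identity follows by differentiating $Sv$. The bounds follow from Poincar\'e's inequality, \eqref{ball} and $\int\tau'\zeta=0$.

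\begin{lemma}\label{lem:normal}
We have $\displaystyle\Big|\iint\eta\,\frac{\bar YD}{1+a^2}\,d\nu\,dt\Big|\lesssim\cE+\cE^{1/2}\cK^{1/2}$.
\end{lemma}

\begin{proof}
The function $\vartheta$ is smooth and supported in $B(ze_3,3r)$, where $\chi=1$ and $\Xi=0$. Since $\re\mu_0\ge9/10$,
\[
|\vartheta|+r|\partial_z\vartheta|\lesssim r^{-1},\qquad|\nabla\vartheta|\lesssim r^{-2}(r/\rho)^{1/10},\qquad|\nabla^2\vartheta|\lesssim r^{-3}(r/\rho)^{11/10}.
\]
Hence $|P|\le rg$ and $|\partial_zP|\le g$. Integrating by parts gives $|P|\lesssim r(\avg_{B(ze_3,3r)}|u|^{5/3})^{3/5}$, so $\|P\|_{L^2(\cR,\nu)}\lesssim\|u\|$, as in \eqref{ball}.

Test \eqref{reg} against the horizontal field $\curl(i\vartheta e_3)$. This gives
\[
\partial_tP=r^{-1}D+\partial_z^2P+i\int\omega_3\,u\cdot\nabla\vartheta-i\int(u_3-U_3)\,\omega\cdot\nabla\vartheta+O\Big(\int|b||u||\nabla^2\vartheta|\Big).
\]
Write $u=U+(u-U)$ and apply H\"older's inequality with \eqref{poincare} and \eqref{ball}. The weights are harmless because $\rho^{-1/10}\in L^{15/2}_{\rm loc}$ and $\rho^{-27/20}\in L^{15/11}_{\rm loc}$. We find
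\begin{equation}\label{Peq}
(\partial_t+U_3\partial_z)P=r^{-1}D+\partial_z^2P+O\big(|Y|g+g^2+r^{-1}(r/\lambda)^{3/4}(|U|+g)\big).
\end{equation}

Let $A=rY$ and $\Theta(A,P)=\bar AP/(1+|A|^2+|P|^2)$. The second derivatives of $\Theta$ are bounded, and its real differentials satisfy
\[
|d_A\Theta|\lesssim\frac{|P|}{1+a^2+|P|^2},\qquad|d_P\Theta|\lesssim\frac a{1+a^2},\qquad d_P\Theta[p]=\frac{\bar Ap}{1+a^2}+O(|P||p|).
\]
By \eqref{Y2}, $d_A\Theta[(\partial_t+U_3\partial_z)A]=O(g^2)$. By \eqref{U3}, the last error term in \eqref{Peq} contributes $O(g^2)$ after applying $d_P\Theta$. Therefore
\[
(\partial_t+U_3\partial_z)\Theta=\frac{\bar YD}{1+a^2}+d_P\Theta[\partial_z^2P]+O\Big(g^2+\frac{a^2}{r(1+a^2)}\,g\Big).
\]
Integrate against $\eta\,d\nu\,dt$. The time derivative contributes $O(\cE)$, since $|\Theta|\le a|P|$. The $O(\cdot)$ term contributes $O(\cE+\cE^{1/2}\cK^{1/2})$. In the two remaining terms we integrate by parts in $z$. The derivative $\partial_z\eta$ is $O(1/r)$ and is supported where $r\sim\lambda$, and there $|U|+|Y|\le g$. Thus
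\[
|\partial_z(\eta U_3)||\Theta|\le r^{-1}g\cdot rg,\qquad|\partial_z(\eta\,d_P\Theta)||\partial_zP|\le g^2,
\]
and both terms contribute $O(\cE)$.
\end{proof}

\subsection{A Morawetz estimate for large local Reynolds numbers}

\begin{lemma}\label{lem:mor}
We have $\displaystyle\cB:=\iint\eta\min\{1,a^2\}|Y||D|\,d\nu\,dt\lesssim\cE+\cE^{1/2}\cK^{1/2}+\cE^{1/4}\cK^{3/4}$.
\end{lemma}

\begin{proof}
We work in physical space, on the support of $\eta_1(x)=\xi(20\rho/\lambda(x_3))$, where $\rho\le\lambda/10$. Let $D_t=\partial_t+u\cdot\nabla$.

\medskip\noindent\emph{Step 1: a truncated maximal function.}
For $s\ge\epsilon$ and real $\varphi\in C_c^\infty(B(0,1))$ with $\|\varphi\|_{C^2}\le1$, let
\[
m(x,t)=s^{-3}\int\omega_3(y,t)\varphi\Big(\frac{y-x}s\Big)dy\qquad\text{for }|x_h|>2s.
\]
Then $|m|\le G$ and $|m|\lesssim s^{-1}\cM|u|$. Apply \eqref{vort} with $\Psi=s^{-3}\varphi((y-x)/s)e_3$, which is supported in $\{\rho>s\}$. After an integration by parts in the stretching term, the nonlinear terms in $D_tm$ are bounded by a multiple of
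\[
s^{-1}\avg_B\Big[|\omega|\big(|u-\avg_Bu|+|u(x)-\avg_Bu|\big)\Big],\qquad B=B(x,s).
\]
By \eqref{poincare} this is at most $G(x)^2$. Hence $|D_tm|\le G^2+s^{-2}G$, with $G$ independent of $s$ and $\varphi$.

Take any finite family of pairs $(s,\varphi)$ and set
\[
F=\max_{(s,\varphi)}\ \kappa(\rho/2s)\,(m-s^{-2})_+.
\]
Then $F=0$ for $\rho\le2\epsilon$. Also $F\le G$, and maximizing $Cs^{-1}\cM|u|-s^{-2}$ in $s$ gives $F\lesssim(\cM|u|)^2$. Almost everywhere, the derivative of a maximum is the derivative of a maximizing function. Where that function is positive we have $s^{-2}\le m\le G$. Since $\kappa'\ge0$, it follows that
\begin{equation}\label{Feq}
D_tF=F_1\frac{u_h\cdot x_h}{\rho^2}+O(G^2),\qquad0\le F_1\le G.
\end{equation}

\medskip\noindent\emph{Step 2: a monotone quantity.}
In this step $Y$ is evaluated at $(\rho,x_3)$ and regarded as a vector in $\R^2$. By \eqref{U1}, \eqref{Y1} and \eqref{Y2},
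\begin{equation}\label{Yeq}
|u_h-Y|\le\rho G,\qquad|D_tY|\le\rho^{-1}G+|Y|G+\rho G^2.
\end{equation}
Define
\[
H(x_h,Y,F)=\frac{F\,(Y\cdot x_h)}N,\qquad N=\sqrt{1+\rho^2|Y|^2+\rho^4F^2},\qquad N_0=\sqrt{1+\rho^2|Y|^2}.
\]
As a function of three independent variables, $H$ satisfies
\[
|H|\le F,\qquad|\nabla_{x_h}H|\le\frac{3F}\rho,\qquad|\nabla_YH|\le\frac{2\rho F}N,\qquad\partial_FH=\frac{(Y\cdot x_h)N_0^2}{N^3}\in[-1,1].
\]
By \eqref{Yeq}, $\nabla_YH\cdot D_tY=O(G^2)$ and $(u_h-Y)\cdot\nabla_{x_h}H=O(G^2)$. The key point is that $\partial_FH$ has the sign of $Y\cdot x_h$. So \eqref{Feq} and \eqref{Yeq} give $\partial_FH\,D_tF\ge-G^2$. Finally, with $\sigma=|Y\cdot e_\phi|$,
\[
Y\cdot\nabla_{x_h}H=\frac F{N^3}\Big[|Y|^2+\rho^2|Y|^2\sigma^2+\rho^4F^2(2\sigma^2-|Y|^2)\Big]\ge\frac{F\sigma^2}N-F^2\ge\frac{F\sigma^2}{N_0}-2F^2.
\]
The last step uses $N-N_0\le\rho^2F$. Writing $\Phi(x,Y)=\sigma^2/N_0$, we have shown that
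\[
F\Phi\le D_tH+G^2.
\]
Integrate against $\eta_1\,dx\,dt$. We have $\int\eta_1|H|\,dx\lesssim\|u\|^2$, and $|H||u||\nabla\eta_1|\le G^2$ by \eqref{Gex}. Hence $\iint\eta_1F\Phi\,dx\,dt\lesssim\cE$, uniformly in the family. Let the family increase to a countable dense one. By monotone convergence,
\begin{equation}\label{mor}
\iint\eta_1F_*\,\Phi(x,Y(\rho,x_3))\,dx\,dt\lesssim\cE,
\end{equation}
where $F_*\le G$ is the supremum over all pairs $(s,\varphi)$.

\medskip\noindent\emph{Step 3: conclusion.}
Fix $(r,z)$ in the support of $\eta$. Then $D$ is the integral of $\omega_3$ against $r^{-2}$ times a rescaled smooth function supported in the ring $\{r\le\rho\le2r,\ |y_3-z|\le r\}$. Split this function into boundedly many pieces, supported in balls $B_j$ of radius $r/20$ centered in the ring. On these balls $\eta_1=1$. For every $x\in B_j$, the real and imaginary parts of the $j$th piece contribute $O(r)\,m(x)$, for suitable $\varphi$ and $s=r/8$. Since $s\ge\epsilon$ and $|x_h|\ge4s$, we get
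\[
\big(|D|-Cr^{-1}\big)_+\lesssim r\sum_j\inf_{B_j}F_*.
\]
The direction $e_\phi$ turns through a fixed angle on $B_j$, so $\avg_{B_j}\Phi(\cdot,Y(r,z))\gtrsim|Y|^2/\sqrt{1+a^2}$. Moreover $|\nabla_Y\Phi|\le3/\rho$. By the last statement of Lemma \ref{lem:Y}, replacing $Y(r,z)$ by $Y(\rho,x_3)$ changes $\Phi$ by $O(g/r)$. Therefore
\[
\frac{a|Y|}{\sqrt{1+a^2}}\big(|D|-Cr^{-1}\big)_+\lesssim\frac1r\sum_j\int_{B_j}\eta_1F_*\,\Phi(x,Y(\rho,x_3))\,dx+g^2.
\]
A point $x$ lies in one of the balls $B_j$ only if $r\sim|x_h|$ and $|z-x_3|\lesssim r$. By Fubini's theorem and \eqref{mor}, the integral of the right side against $\eta\,d\nu\,dt$ is $O(\cE)$.

It remains to bound $\min\{1,a^2\}|Y|\min\{|D|,Cr^{-1}\}$. This is at most $r^{-1}a^2g$ when $a\le1$, and at most $r^{-3/2}a\,g^{1/2}$ when $a\ge1$. By H\"older's inequality these contribute $O(\cE^{1/2}\cK^{1/2})$ and $O(\cE^{1/4}\cK^{3/4})$.
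\end{proof}

\subsection{Closing the estimates}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $X=\cK+\cT$ and $Z=\cE+\cE^{1/2}X^{1/2}+\cE^{1/4}X^{3/4}$. Let $\tilde\beta=2\beta+a\beta'$, so that $\tilde\beta\lesssim\min\{1,a^2\}$ and $|a\tilde\beta'|\lesssim a\beta'\lesssim1$. Lemmas \ref{lem:normal} and \ref{lem:mor} give
\begin{equation}\label{both}
\Big|\iint\eta\,\psi(a)\bar YD\,d\nu\,dt\Big|\lesssim Z\qquad\text{for }\psi=1\text{ and }\psi=\tilde\beta.
\end{equation}
Recall that $|Y|\le g$ where $r\sim\lambda$. Hence, for both choices of $\psi$,
\[
|r\nabla(\eta\psi(a)\bar Y)|\lesssim g+\tilde\eta|Y|+\eta|Y|a\beta'(a).
\]
The right side has $L^2(d\nu\,dt)$ norm $\lesssim(\cE+X)^{1/2}$. By \eqref{swap} and integration by parts, \eqref{both} remains true with $D$ replaced by $r\partial_rY$ or by $D_0$.

Now integrate the identities
\[
r\partial_r|Y|^2=2\re(\bar Y\,r\partial_rY),\qquad r\partial_r\big(|Y|^2\beta(a)\big)=|Y|^2a\beta'(a)+\tilde\beta(a)\re(\bar Y\,r\partial_rY)
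\]
against $\eta\,d\nu\,dt$, and move the derivative on the left onto $\eta$. We have $r\partial_r\eta=\tilde\eta$ up to a bounded term supported where $r\sim\lambda$, and that term contributes $O(\cE)$. The first identity gives $\cT\lesssim Z$. The second gives
\[
\cK+\iint\tilde\eta|Y|^2\beta(a)\,d\nu\,dt\lesssim Z.
\]
Thus $X\lesssim Z$. Since $X$ is finite, Young's inequality yields $X\lesssim\cE$, and so $Z\lesssim\cE$.

We return to Lemma \ref{lem:J}. The difference $\chi\gamma_\epsilon-\gamma\eta$ is $O(M)$, and it vanishes unless $r\ge\lambda/100$ or $\epsilon/2\le r\le16\epsilon$. In the first region $|v|\le g$. For the second region we claim that
\[
\iint_{\epsilon/2\le r\le16\epsilon}|v|^2\,d\nu\,dt\lesssim\cT+\cE.
\]
Where $\lambda\le1600\epsilon$ we again have $|v|\le g$. For other $z$ we have $\int\tilde\eta\,dr/r=1$, and the claim follows from \eqref{Y1} and Poincar\'e's inequality in $\log r$. Using $|v-Y|\le g$ once more, and adding the two halves of the axis, we obtain
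\[
\Big|\int\cJ\,dt\Big|\lesssim M\cE+M\sum_\pm\Big|\iint_{\pm z>0}\eta\bar YD_0\,d\nu\,dt\Big|\lesssim M\cE.
\]
This argument applies equally on $(t_0,t)$ for any $t\le t_1$. So \eqref{energy} gives
\[
\|u(t)\|^2+2\int_{t_0}^t\|\nabla u\|^2d\tau\le\|u(t_0)\|^2+CM\cE\qquad\text{for }t_0<t\le t_1.
\]
For small $M_0$ this implies first $\cE\le4\|u(t_0)\|^2$, and then the proposition.
\end{proof}

\section{Asymptotic stability for Type III solutions}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $u_0^n\in C^\infty_{c,\sigma}(\Omega_n)$ with $u_0^n\to u_0$ in $L^2$, and let $u^n$ be corresponding solutions of \eqref{reg}. By Proposition \ref{prop:key} they are bounded in $L^\infty L^2\cap L^2\dot H^1$.

Fix $\varphi\in C^\infty_{c,\sigma}(\Omega\setminus I)$. For large $n$, $u^n$ satisfies \eqref{weak} for this $\varphi$, so the functions $t\mapsto(u^n(t),\varphi)$ are uniformly Lipschitz. Such fields $\varphi$ are dense in $L^2_\sigma(\Omega)$, by Lemma \ref{lem:cut} with $R\to0$. Along a subsequence, therefore, $u^n(t)\rightharpoonup u(t)$ in $L^2$ locally uniformly in $t$, and $u^n\rightharpoonup u$ in $L^2_{\rm loc}H^1_{0,\sigma}$. Friedrichs' lemma then gives strong convergence in $L^2$ on bounded subsets of space-time. Hence $u$ is a weak solution in $\Omega\setminus I$, and the inequality in \eqref{stab} follows by lower semicontinuity.

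For the decay, we show that the approximations decay uniformly. Constants may now depend on $\|u_0\|$. Given $\delta\in(0,1)$, choose $v_0\in C_c^\infty$ with $\|u_0-v_0\|<\delta$, and then $T\ge1$ with $T^{-1/2}\|v_0\|_{L^{6/5}}\le\delta$. Since $\int_0^\infty\|\nabla u^n\|^2\le C$, there are $T'=Te^{2C/\delta^2}$ and good times $t_n\in[T,T']$ with
\[
u^n(t_n)\in H^1_{0,\sigma}(\Omega_n),\qquad t_n\|\nabla u^n(t_n)\|^2\le\delta^2.
\]
For large $n$, Lemma \ref{lem:decay} gives $\|u^n(t_n)\|^2\le C\sqrt\delta$. By Proposition \ref{prop:key}, $\|u^n(t)\|^2\le C\sqrt\delta$ for all $t\ge T'$. As $T'$ does not depend on $n$, the same bound holds for $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
The hypothesis says that $\alpha=\alpha_+\ne0$. The construction is related to the planar obstruction in \cite[Lemma 4]{Guillod}. For $R\ge1$ and $|k|\le1$ with $k\alpha>0$, let
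\[
p(s)=e^{iks}\zeta(2+s/R),\qquad u_0=\curl\Big[\zeta(x_3-3)\im\big(\overline{p(\log\rho)}\,\rho e^{i\phi}\big)e_3\Big].
\]
This is a horizontal field in $C^\infty_{c,\sigma}(\Omega\setminus I)$, supported where $\chi=1$. Its circle average is $v=\zeta(z-3)(p+p'/2)(\log r)$, and
\[
\|\nabla u_0\|^2\lesssim k^2R+1,\qquad\im\int\bar v\,r\partial_rv\,d\nu=k(1+k^2/4)\|\zeta\|_{L^2}^4R+O(1).
\]
Apply Lemma \ref{lem:J} and \eqref{D0} with $n$ large. Since $\re\int\bar v\,r\partial_rv\,d\nu=0$, we get, for some absolute $c_1>0$,
\[
Q(u_0):=\|\nabla u_0\|^2-\int(V\otimes u_0+u_0\otimes V):\nabla u_0\,dx\le Ck^2R-c_1\alpha kR+C.
\]
This is negative if we choose $|k|$ small and then $R$ large. It remains negative when $u_0$ is multiplied by any nonzero constant.

Suppose that a weak solution satisfies $\|u(t)\|\le\|u_0\|$ for all $t>0$. By weak continuity, $u(t)\to u_0$ strongly as $t\to0$. Then \eqref{weak} with $\varphi=u_0$ gives $(u(t),u_0)=\|u_0\|^2-tQ(u_0)+o(t)$. This exceeds $\|u_0\|^2$ for small $t$, which contradicts the Cauchy-Schwarz inequality.
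\end{proof}

\end{document}
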